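\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Sz}{Szeg\H{o}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{S^\dagger}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Turbulent cascades of arbitrary profile\\ in the truncated \Sz{} and $\beta$-\Sz{} equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all possible growth profiles of Sobolev norms for the $\beta$-\Sz{} equation of Biasi and Evnin with $\beta\ne0,-1$, including the truncated \Sz{} equation. For every Lipschitz function $\Lambda\ge0$ on the time axis there is a rational solution whose $H^s$ norm is comparable to $e^{(2s-1)\Lambda(t)}$, at all times and for all $s>1/2$. The Lipschitz condition is necessary. For the same values of $\beta$, the equation is not Liouville integrable on its invariant manifolds of rank two or more, although it has a Lax pair. Both exceptions are genuine: $\beta=0$ is the cubic \Sz{} equation, while at $\beta=-1$ we find a complete set of conservation laws and show that every rational solution has a definite growth exponent. Exponential growth occurs for every $\beta\ne0$.
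\end{abstract}

\begin{flushright}
{\it ``On sera frapp\'e de la complexit\'e de cette figure,\\ que je ne cherche m\^eme pas \`a tracer.''} \cite{Poincare}
\end{flushright}

\section{Introduction}

A solution of a Hamiltonian PDE may send energy to ever shorter wavelengths while respecting all of its conservation laws. The standard question about such cascades, raised by Bourgain \cite{Bourgain}, is whether high Sobolev norms can be unbounded and how fast they can grow. A finer question is which functions of time actually occur as the Sobolev norm of a solution of a given equation.

Much of what is known about deterministic cascades comes from the cubic \Sz{} equation of G\'erard and Grellier \cite{GG} and its relatives. Rational solutions of that equation on the circle are bounded in every Sobolev space. Exponentially growing rational solutions were found by Xu for a linear perturbation \cite{Xu} and by Thirouin for a quadratic analog \cite{Thirouin}; both authors also constructed commuting conservation laws. Xu's solutions have recently been used to produce cascades for the half-wave equation \cite{Chen}, and some other resonant systems have explicit cascades that complete in finite time \cite{BG}. In these explicit solutions the growth follows a specific law dictated by the equation. Irregular exchanges of energy among finitely many modes have been constructed for other Hamiltonian PDEs in \cite{GGMP}.

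Biasi and Evnin \cite{BE} introduced the $\beta$-\Sz{} family, which contains the cubic \Sz{} equation at $\beta=0$ and the truncated \Sz{} equation at $\beta=1$. Its Lax pair gives invariant manifolds $\LL(D)$ of rational functions. On $\LL(1)$ they proved that Sobolev norms are bounded for $\beta<0$, can grow exponentially for $\beta>0$, and can grow like $t^{2s-1}$ for $\beta>9$. They left $D\ge2$ open and suggested that the flow may be Liouville integrable there. Subsequent work of G\'erard, Grellier and He \cite{GGH} treats these equations with damping. For the undamped equations we know of no growth results beyond those of \cite{BE}.

We show that the dynamics on higher manifolds is very different. If $\beta\ne0,-1$, every growth profile compatible with the elementary Gronwall estimate is realized on $\LL(3)$, and Liouville integrability fails on $\LL(D)$ for all $D\ge2$. The reason is that a low-frequency background can be made to deliver a sequence of kicks to a concentrated wave packet, with a timing that narrows or widens the packet as we choose. The strength of the kicks is measured by an explicit integral. It vanishes at $\beta=-1$, and this member of the family turns out to be integrable.

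Section \ref{sec:review} collects the known facts that we use. Section \ref{sec:generic} states and proves the results for $\beta\ne0,-1$, and section \ref{sec:minus} does so for $\beta=-1$. Section \ref{sec:disc} discusses what remains open. Two longer computations are given in the appendices.

\section{Brief review of the $\beta$-\Sz{} equation and of spectral coordinates}\label{sec:review}

\subsection{The $\beta$-\Sz{} equation}

Let $u=\sum_{n\ge0}\alpha_nz^n$ with $z=e^{i\theta}$, and let $(u|v)=\int u\bar v\,d\theta/2\pi$, with norm $\|\cdot\|$. We write $\Pi$ for the projector on nonnegative modes and $S$ for multiplication by $z$. The equation is
\begin{equation}\label{eq}
i\partial_tu=\Pi(|u|^2u)-\beta S\Pi(|\Sd u|^2\Sd u),\qquad\beta\in\R.
\end{equation}
Equivalently, $i\dot\alpha_n=\partial h/\partial\bar\alpha_n$ with $h=\frac12(\|u\|_{L^4}^4-\beta\|\Sd u\|_{L^4}^4)$. The Hankel and Toeplitz operators are $H_uF=\Pi(u\bar F)$ and $T_VF=\Pi(VF)$. Throughout,
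\[
u=b+zv,\qquad y=|b|^2,\qquad N=\|u\|^2,\qquad K=K_u=H_v=\Sd H_u=H_uS,
\]
where $b=\alpha_0$. Thus $H_u^2=K^2+(\cdot|u)u$. We need the following properties \cite{BE,Xu}:
\begin{itemize}
\item The flow is global in $H^s$ for $s>1/2$. It conserves $N$ and $h$, and has the scaling symmetry $u(t)\to cu(c^2t)$.
\item Let $V=|u|^2-\beta|v|^2$, and let the unitary operator $U(t)$ solve $i\dot U=T_VU$, $U(0)=1$. The Lax pair gives $K(t)^2=UK(0)^2U^\dagger$.
\item The set $\LL(D)=\{\operatorname{rank}K=D\}$ is invariant. It is a connected complex manifold of dimension $2D+1$ made of rational functions. The range of $K$ consists of the functions $q(z)/\prod_{j=1}^D(1-p_jz)$ with $\deg q<D$, where the $p_j$ are the eigenvalues of $\Sd$ on this range and $|p_j|<1$.
\item For data in $H^s$ with $s>1$, the norm $\|u\|_W=\sum|\alpha_n|$ is bounded in time, and $\|\partial_tu\|_{H^s}\le C\|u\|_W^2\|u\|_{H^s}$. In particular, $\log\|u(t)\|_{H^s}$ is Lipschitz on $\R$ if $u\ne0$.
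\end{itemize}
We call the flow on $\LL(D)$ \emph{Liouville integrable} if it has $2D+1$ real analytic first integrals in involution whose differentials are independent somewhere. For $\beta=0$ this is the case, and all rational solutions are bounded in every $H^s$ \cite{GG}.

\subsection{The G\'erard--Grellier coordinates}

We apply \cite[Theorem 1.1]{GGtori} to $v$. On an open dense subset of $\{\operatorname{rank}H_v=D\}$, the operators $H_v^2=K^2$ and $K_v^2=K^2-(\cdot|v)v$ have simple positive eigenvalues $\lambda_k$ and $\mu_k$ which interlace strictly. We label them in any order such that the intervals $[\mu_k,\lambda_k]\subset(0,\infty)$, $1\le k\le D$, are disjoint. Let $v_k$ and $v_k'$ be the projections of $v$ on the corresponding eigenlines, and define angles by
\[
\varphi_k=\arg(1|v_k),\qquad J_k:=(v|K_vv_k')=\sqrt{\mu_k}\,\|v_k'\|^2e^{i\theta_k}.
\]
The theorem states that $(\lambda,\mu,\varphi,\theta)$ is a diffeomorphism onto the product of the set of all interlacing sequences with $\mathbb T^{2D}$, and that $(\lambda_k,\varphi_k)$, $(\mu_k,\theta_k)$ are canonical action-angle pairs. Our convention is $\dot\theta_k=\partial h/\partial\mu_k$, $\dot\mu_k=-\partial h/\partial\theta_k$. Since the eigenvalues are simple, the coordinates are real analytic.

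Put $I_k=\lambda_k-\mu_k$. Taking traces gives $\|v\|^2=\sum I_k$ and $\|v\|_{L^4}^4=\sum(\lambda_k^2-\mu_k^2)$. The residues of the rank one perturbation determinant and of its inverse give
\begin{equation}\label{weights}
\|v_k\|^2=I_k\prod_{j\ne k}\frac{\lambda_k-\mu_j}{\lambda_k-\lambda_j},\qquad
\|v'_k\|^2=I_k\prod_{j\ne k}\frac{\lambda_j-\mu_k}{\mu_j-\mu_k}.
\end{equation}

\section{The equations with $\beta\ne0,-1$}\label{sec:generic}

Our central results are the following. The sign $\asymp$ means equality up to positive factors bounded above and below independently of time.

\begin{theorem}\label{main}
Let $\beta\in\R\setminus\{0,-1\}$.
\begin{itemize}
\item[(a)] For every $D\ge3$ and every Lipschitz function $\Lambda:\R\to[0,\infty)$, there is a solution of \eqref{eq} in $\LL(D)$ such that, for every $s>1/2$,
\begin{equation}\label{profile}
\|u(t)\|_{H^s}\asymp e^{(2s-1)\Lambda(t)},\qquad t\in\R.
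\end{equation}
Conversely, every solution in any $\LL(D)$ satisfies \eqref{profile} for some such $\Lambda$.
\item[(b)] There are $\gamma>0$ and a solution in $\LL(2)$ with $\|u(t)\|_{H^s}\asymp e^{(2s-1)\gamma t}$ for $t\ge0$ and all $s>1/2$.
\item[(c)] For every $D\ge2$, the flow on $\LL(D)$ is not Liouville integrable.
\end{itemize}
\end{theorem}

A few comments are in order:
\begin{itemize}
\item Non-rational data give no further profiles for $s>1$, since $\log\|u(t)\|_{H^s}$ is always Lipschitz and bounded below. Thus (a) describes the $H^s$ norms of all nonzero solutions, up to bounded factors.
\item The admissible profiles include all powers of $t$, stretched exponentials, iterated logarithms and intermittent growth. The past and the future can be prescribed independently.
\item For $\beta<0$, the rank in (b) is minimal, because solutions in $\LL(1)$ are bounded \cite{BE}.
\end{itemize}

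\subsection{Sobolev norms and spectral projections}

In this subsection $\beta$ is arbitrary and $u$ is any solution in $\LL(D)$, $D\ge1$. Let $\lambda_0=0$ and $\lambda_k>0$, $k\ge1$, be the distinct eigenvalues of $K^2$, with spectral projectors $P_k$. Set
\[
f_k=P_ku,\qquad g_k=P_k1,\qquad\delta_k=\|f_k\|^2+\|g_k\|^2,\qquad\delta=\min_{k\ge1}\delta_k,
\]
and $J=(zv^2|v)=(v|K_vv)$. The identities $S\Pi(|v|^2v)=T_{|v|^2}u-bK^21-J$ and $\Pi|u|^2=K^21+\bar bu$ give
\begin{equation}\label{bdot}
i\dot u=T_Vu+\beta(bK^2+J)1,\qquad T_V1=(1-\beta)K^21+\bar bu,\qquad i\dot b=(2N-y)b+J.
\end{equation}
Consequently,
\begin{equation}\label{lin}
i\frac d{dt}\begin{pmatrix}U^\dagger f_k\\U^\dagger g_k\end{pmatrix}
=\mathcal A(\lambda_k)\begin{pmatrix}U^\dagger f_k\\U^\dagger g_k\end{pmatrix},\qquad
\mathcal A(\lambda)=\begin{pmatrix}0&\beta(b\lambda+J)\\-\bar b&-(1-\beta)\lambda\end{pmatrix}.
\end{equation}

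\begin{proposition}\label{norm}
One has $\delta(t)>0$, and $\|u(t)\|_{H^s}\asymp\delta(t)^{1/2-s}$ for all $s>1/2$.
\end{proposition}

\begin{proof}
The $P_k$ are fixed polynomials in $K^2$, and $\|KF\|_W\le\|u\|_W\|F\|_W$. Hence $f_k$ and $g_k$ are bounded in $L^\infty$, uniformly in time. The space $\mathcal R=\operatorname{Ran}K$ is invariant under $\Sd$. From $K^2\Sd=\Sd H_u^2S\Sd$ we get $[K^2,\Sd]=(\cdot|u)K1-(\cdot|1)Ku$, that is,
\begin{equation}\label{comm}
(\lambda_j-\lambda_k)P_j\Sd P_k=(\cdot|f_k)Kg_j-(\cdot|g_k)Kf_j.
\end{equation}
Taking $j=k\ge1$ shows that $f_k$ and $g_k$ are collinear. If both vanished, $\Sd$ would map $\operatorname{Ran}P_k$ isometrically into itself, which is impossible since $S^{\dagger n}\to0$ strongly. So $\delta>0$.

The squared Hilbert--Schmidt norm of $S^{\dagger n}K$ is $\sum_{j>n}(j-n)|\alpha_j|^2$. As the singular values of $K$ are fixed, summation over $n$ gives
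\begin{equation}\label{tail}
\|u\|_{H^s}^2\asymp\sum_{n\ge0}(n+1)^{2s-2}\big\|S^{\dagger n}|_{\mathcal R}\big\|^2,\qquad s>1/2.
\end{equation}

For the lower bound, take a unit vector $F\in\operatorname{Ran}P_k$ and put $F_n=S^{\dagger n}F$. By \eqref{comm} and $\|\Sd G\|^2=\|G\|^2-|(G|1)|^2$, we have $\|P_k\Sd P_kG\|\ge(1-C\delta_k)\|P_kG\|$ for all $G$. Therefore
\[
\|P_kF_{n+1}\|\ge\|P_kF_n\|-C\delta_k-C\sqrt{\delta_k}\sum_j\big(|(F_n|f_j)|+|(F_n|g_j)|\big).
\]
The last scalar products are Fourier coefficients of $F\bar f_j$ and $F\bar g_j$, so they are bounded in $\ell^2$. Thus $\|F_n\|\ge1-Cn\delta_k-C\sqrt{n\delta_k}$, which exceeds $1/2$ for $n\le c/\delta_k$. Now use \eqref{tail}.

For the upper bound, let $p$ be a $p_j$ of largest modulus and $d=1-|p|^2$. We claim that $d\ge c\delta$. The unit eigenvector $F=\sqrt d/(1-pz)$ satisfies $|(F|G)|\le\sqrt d\,\|G\|_{L^\infty}$ for holomorphic $G$. By \eqref{comm},
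\[
(\Sd-p)P_kF=[\Sd,P_k]F=O(\sqrt d).
\]
Choose $k\ge1$ with $\|P_kF\|\ge D^{-1/2}$. Let $F'$ be the projection of $F$ on $\mathcal R_k=\operatorname{Ran}P_k\cap\{f_k,g_k\}^\perp$. By collinearity, $P_kF-F'=O(\sqrt{d/\delta_k})$, and hence $(\Sd-p)F'=O(\sqrt{d/\delta_k})$.

By \eqref{lin}, the space $U^\dagger\mathcal R_k$ does not depend on time. Neither does the restriction of $U^\dagger\Sd U$ to it, because $[T_V,\Sd]$ vanishes on $1^\perp$. No eigenvector of $\Sd$ is orthogonal to $1$. By compactness, $\|(\Sd-p)F'\|\ge c\|F'\|$ uniformly in $t$ and $|p|\le1$. It follows that $D^{-1/2}\le C\sqrt{d/\delta_k}$, which is the claim.

Finally, let $G\in\mathcal R$. The function $G\prod_j(1-p_jz)/(z-\bar p_j)$ is holomorphic outside the unit disk, vanishes at infinity, and has modulus $|G|$ on the circle. On $|z|=1+d/8$, the ratios $|z-\bar p_j|/|1-p_jz|$ are bounded by an absolute constant. So the $L^2$ norm of $G$ on that larger circle is at most $C\|G\|$, and $\|S^{\dagger n}G\|\le C(1+d/8)^{-n}\|G\|$. Insert this in \eqref{tail}.
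\end{proof}

By \eqref{lin}, each $\log\delta_k$ is Lipschitz, and it is bounded above. This proves the converse statement in Theorem \ref{main}(a).

\subsection{The reduced Hamiltonian and its homoclinic loops}

Expanding $u^2$ gives $2h=y^2+4y\|v\|^2+(1-\beta)\|v\|_{L^4}^4+4\re(\bar bJ)$, and $J=\sum J_k$. Write $b=\sqrt y\,e^{-i\vartheta}$ and $\phi_k=-\theta_k-\vartheta$. Then $(I_k,\phi_k)$, $(\lambda_k,\varphi_k+\theta_k)$ and $(N,\vartheta)$ are canonical pairs. With $m=\sum I_k$ and $\mu_k=\lambda_k-I_k$, and dropping the constant $N^2/2$, we obtain
\begin{equation}\label{ham}
h=Nm-\frac32m^2+(1-\beta)\sum_k\Big(\lambda_kI_k-\frac{I_k^2}2\Big)
+2\sum_kI_k\sqrt{(N-m)\mu_k}\,\cos\phi_k\prod_{j\ne k}\frac{\lambda_j-\mu_k}{\mu_j-\mu_k}.
\end{equation}
The angles conjugate to $N$ and $\lambda_k$ are cyclic. Every orbit of \eqref{ham} along which $y>0$, $I_k>0$ and the intervals $[\mu_k,\lambda_k]\subset(0,\infty)$ are disjoint thus lifts to a solution in $\LL(D)$.

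We have $g_k=\lambda_k^{-1}Kv_k$ and $v_k=\|v_k\|^2(\lambda_k-K_v^2)^{-1}v$. Hence
\begin{equation}\label{fg}
\|g_k\|^2=\frac{\|v_k\|^2}{\lambda_k},\qquad f_k=\Big(b+\sum_j\frac{J_j}{\lambda_k-\mu_j}\Big)g_k.
\end{equation}
As long as the intervals stay uniformly apart, \eqref{weights} and Proposition \ref{norm} give
\begin{equation}\label{normI}
\|u\|_{H^s}\asymp\big(\min_kI_k\big)^{1/2-s}.
\end{equation}

We take $\lambda_1=1$ and regard the degrees of freedom with $k\ge2$ as small oscillators. In the variables $Y_k=\sqrt{I_k}\,e^{i\phi_k/2}$, the Hamiltonian is analytic at $Y_k=0$ and even in each $Y_k$, and $\dot Y_k=\frac i2\partial h/\partial\bar Y_k$. When all these oscillators vanish, the background $(I,\phi)=(I_1,\phi_1)$ has the Hamiltonian
\[
h_1=aI-2rI^2+2R,\qquad R=I\sqrt{y\mu}\cos\phi,\qquad a=N+1-\beta,\qquad r=1-\beta/4,
\]
where $y=N-I$ and $\mu=1-I$. The part of $h$ quadratic in the oscillator with $\lambda_k=\lambda$ is $A|Y|^2+B\re Y^2$. The linearized equation is therefore
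\begin{equation}\label{AB}
\begin{gathered}
\dot Y=\frac i2(AY+B\bar Y),\\
A=N+(1-\beta)\lambda-3I-\frac Ry+\frac{2R}{\lambda-\mu},\qquad B=2\sqrt{y\lambda}\,\frac{1-\lambda}{\mu-\lambda}.
\end{gathered}
\end{equation}

We now select a homoclinic loop of $h_1$; for $\beta>0$ it is one of the turbulent solutions of \cite{BE}. In each case we write
\[
\varsigma(h_1-h_*)=x\,w(x,\phi),\qquad w_0(\phi)=w(0,\phi),\qquad\varsigma=\pm1.
\]
The loop will be the curve $w=0$, a graph over the arc $\{w_0<0\}$, with $\partial_xw>0$ on its closure.
\begin{itemize}
\item If $\beta<0$, take $N=1$, $x=1-I=y=\mu$, $h_*=2r-2$ and $\varsigma=-1$. Then $r>1$ and $w=2(r+\cos\phi)x-2(1+\cos\phi)$.
\item If $\beta>0$ and $\beta\ne1$, take $x=I$, $h_*=0$, $\varsigma=1$, and $N$ slightly below $(1+\sqrt\beta)^2$. Then $w_0=a+2\sqrt N\cos\phi$ is negative on a short arc around $\pi$, and $\partial_xw(0,\pi)=\sqrt N+1/\sqrt N-2r>0$.
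\item If $\beta=1$, take $x=I$, $h_*=0$, $\varsigma=-1$, and $N$ small. Then $w(N,\phi)=N/2>0$. At any zero of $w$ with $0\le x<N$,
\[
\partial_xw=\tfrac32-(y^{-1}+\mu^{-1})\big(\tfrac12N-\tfrac34x\big)\ge1-O(N)>0.
\]
\end{itemize}
The function $w_0$ has one double zero if $\beta<0$. If $\beta>0$, it has two simple zeros, with $|w_0'|=\omega:=\sqrt{4N-a^2}$.

If $\beta<0$, we take $\lambda$ slightly above $1$. At both ends of the loop, $A\to\nu:=(1-\beta)\lambda-1>0$ and $B\to0$. If $\beta>0$, we take $\lambda$ small. Then $A\to A_\infty=N+(1-\beta)\lambda$ and $B\to B_\infty=2\sqrt{N\lambda}$, and we put $\nu=(A_\infty^2-B_\infty^2)^{1/2}$. A constant area-preserving rescaling of $\re Y$ and $\im Y$ replaces $(A,B)$ by
\begin{equation}\label{rescale}
\nu^{-1}\big(AA_\infty-BB_\infty,\ BA_\infty-AB_\infty\big),
\end{equation}
which tends to $(\nu,0)$. This rescaling is understood from now on. Let $\Phi(t,t')$ be the propagator of \eqref{AB} along the loop, with $t=0$ at its midpoint.

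\begin{proposition}\label{scat}
Let $\beta\ne0,-1$. One can choose $N$ as above, and an open interval of values of $\lambda$, so that the limits
\[
\Phi_+=\lim_{t\to+\infty}e^{-i\nu t/2}\Phi(t,0),\qquad\Phi_-=\lim_{t\to-\infty}\Phi(0,t)e^{i\nu t/2}
\]
exist and the scattering matrix $\mathsf S=\Phi_+\Phi_-\in SL(2,\R)$ is not a rotation.
\end{proposition}

The proof is in appendix A. It is the only place where $\beta\ne-1$ is used. Since $\nu(\lambda)$ is not constant, we can fix distinct $\lambda_2,\dots,\lambda_D$ in this interval with rationally independent frequencies $\nu_2,\dots,\nu_D$. We denote the corresponding scattering matrices by $\mathsf S_k$.

\subsection{The return map}

For small $\EE>0$, the curve $xw=\EE$ is a periodic orbit of $h_1$ on which $\phi$ makes a full turn. Its period $T(\EE)$ tends to infinity as $\EE\to0$. Define
\[
\begin{array}{llll}
\beta<0:&\epsilon=-1/T'(\EE),&\EE_0=\EE,&\mathcal T(Q)=-Q;\\[3pt]
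\beta>0:&\epsilon=\EE,&\EE_0=\varsigma\EE,&\mathcal T(Q)=-\frac2\omega\log|1-Q|\quad\text{on }\{\varsigma(1-Q)>0\}.
\end{array}
\]
Put $Y_k=\sqrt\epsilon\,Z_k$ and $Q(Z)=\sum_{k\ge2}\nu_k|Z_k|^2$. On the energy level $\varsigma(h-h_*)=\EE_0$, take the section on which $\phi$ has its value at the midpoint of the loop. As coordinates on it we use the vectors $\Phi_+Z_k$, which we again call $Z_k$.

\begin{proposition}\label{return}
The monodromy of \eqref{AB} along the periodic orbit is $\Phi_-e^{i\nu T(\EE)/2}\Phi_++o(1)$ as $\EE\to0$. Along a sequence $\EE\to0$ for which $\nu_kT(\EE)\to\chi_k$ modulo $4\pi$, the return map of \eqref{ham} converges to
\begin{equation}\label{map}
Z_k\longmapsto\mathsf S_k\Big(e^{\frac i2[\chi_k+\nu_k\mathcal T(Q(Z))]}Z_k\Big),\qquad k=2,\dots,D,
\end{equation}
in $C^2$ on compact subsets of the domain of \eqref{map}. Between the returns, $Z$ stays bounded and $x$ stays comparable to its value on the periodic orbit.
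\end{proposition}

The proof is in appendix B. For a saddle-center with two degrees of freedom, the description of the return map as a twist followed by a scattering matrix is classical \cite{saddle}. Here we need several oscillators and, for $\beta<0$, a loop whose endpoint is degenerate.

Write $Z_k=e^{\rho_k+i\psi_k/2}$, with $\psi_k$ modulo $2\pi$. The matrix $\mathsf S_k$ acts by $\rho_k\mapsto\rho_k+F_k(\psi_k)$, $\psi_k\mapsto G_k(\psi_k)$, where
\[
e^{2F_k(\psi)}=\cosh\sigma_k+\sinh\sigma_k\cos(\psi-\psi_k^0),\qquad\sigma_k>0.
\]
So $F_k$ takes both signs and has simple zeros. Put $\tau=\mathcal T(\nu_2e^{2\rho_2})$. The subspaces $Z_k=0$ are invariant, so the $k$th component of the return map is a matrix applied to $Z_k$, and these matrices converge in $C^1$. It follows that, for $\tau$ in a compact interval, the return map is $C^1$-close to
\begin{equation}\label{model}
\rho_k'=\rho_k+F_k(\hat\psi_k),\qquad\psi_k'=G_k(\hat\psi_k),\qquad\hat\psi_k=\psi_k+\chi_k+\nu_k\tau,
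\end{equation}
\emph{uniformly} on the region $\rho_3,\dots,\rho_D\le\bar\rho$, when $\EE$ and $e^{\bar\rho}$ are small.

Given a compact interval $\mathcal W$ and $\eta>0$, call a curve \emph{admissible} if it is the graph of $(\psi_2,\dots,\psi_D,\rho_3,\dots,\rho_D)$ over $\tau\in\mathcal W$, with all slopes at most $\eta$. The next statement uses invariant cones in the manner of the horseshoe and blender constructions \cite{Moser,BD}.

\begin{proposition}\label{steer}
One can fix $\mathcal W$, $\eta$, $\bar\rho$, $\EE$ and $0<c<C$ with the following property. For every choice of signs $s_3,\dots,s_D$, every admissible curve in $\{\rho_3,\dots,\rho_D\le\bar\rho\}$ contains two disjoint arcs, each of which is mapped onto an admissible curve. On these arcs $|d\tau'/d\tau|\ge2$ and
\[
c\le s_k(\rho_k'-\rho_k)\le C,\qquad k=3,\dots,D.
\]
\end{proposition}

\begin{proof}
We first treat \eqref{model}. For each choice of signs, choose $\psi^*\in\mathbb T^{D-1}$ with $F_2(\psi_2^*)=0$ and $s_kF_k(\psi_k^*)>0$. Choose a small closed cube around it on which $|F_2'|\ge2c$ and $s_kF_k\ge2c$.

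The linear flow with velocity $(\nu_2,\dots,\nu_D)$ is minimal on the torus. So there is a length $L$ such that each of its orbit segments of duration $L$ crosses the cube twice, passing as close to $\psi^*$ as we wish. Choose $\eta\le\nu_2/2$ with $\eta L$ small. If $|\mathcal W|=L$, then along any admissible curve $\hat\psi$ stays within $\eta L$ of such a segment. The curve therefore has two disjoint arcs on which $\hat\psi$ lies in the cube and $F_2(\hat\psi_2)$ sweeps a fixed interval $[-c_1,c_1]$.

None of these constants depends on the position of $\mathcal W$. By the form of $\mathcal T$, for any $\iota>0$ we can place $\mathcal W$ so that $|d\rho_2/d\tau|\le\iota$ on it: take $Q$ large if $\beta<0$, and $Q$ close to $1$ if $\beta>0$. For small $\iota$, on the two arcs,
\[
|d\rho_2'/d\tau|\ge c\nu_2-\iota\ge c\nu_2/2,
\]
while all the other derivatives are bounded independently of $\iota$. The range of $\rho_2$ corresponding to $\mathcal W$ has length at most $\iota L$, so $\rho_2'$ covers it with a margin. Restrict the arcs to the parts on which $\tau'\in\mathcal W$. There $|d\tau'/d\tau|\ge c\nu_2/(2\iota)$, and the slopes of the images are $O(\iota)$.

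Fix $\iota$ so that the expansion exceeds $4$ and these slopes are below $\eta/2$. All the inequalities have a margin, so they persist for the true return map when $\EE$ and $e^{\bar\rho}$ are small.
\end{proof}

\subsection{Cascades with a prescribed profile}

We prove Theorem \ref{main}(a), with the constants of Proposition \ref{steer} fixed. Starting from an admissible curve, we can apply the proposition repeatedly, choosing the signs at each step, as long as $\rho_3,\dots,\rho_D\le\bar\rho$. The return time is Lipschitz and lies in some interval $[T_-,T_+]\subset(0,\infty)$. The preimages of the $n$th curve shrink geometrically, so the time $t_n$ of the $n$th return varies along that curve by an amount bounded independently of $n$.

By the scaling symmetry, we may assume that the Lipschitz constant of $\Lambda$ is at most $c/(2T_+)$. For $k\ge3$, consider on the $n$th curve the error
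\[
\Delta_k=\rho_k-\rho^0+\Lambda(t_n),
\]
where $\rho^0$ is a constant. Its oscillation along the curve is at most some $C_1$. At each step it changes in the direction $s_k$ by an amount between $c/2$ and $2C$. Choose $s_k=-1$ if $\Delta_k\ge0$ at the left endpoint of the curve, and $s_k=1$ otherwise. This rule preserves the inequality $|\Delta_k|\le M:=C_1+2C$. With $\rho^0=\bar\rho-M$, that inequality and $\Lambda\ge0$ imply $\rho_k\le\bar\rho$, so the process never stops.

Start at any time $t_0$ from an admissible curve with $\Delta_k=0$. The nested compact arcs have a common point. Between returns, $\log I_k$ changes by a bounded amount, because $\dot I_k=O(I_k)$. The orbit of this point thus satisfies
\[
I_1\asymp I_2\asymp1,\qquad I_k(t)\asymp e^{-2\Lambda(t)}\quad(k\ge3)
\]
for $t\ge t_0$, with constants independent of $t_0$. Along it, $y$, the $\mu_k$ and the gaps between the intervals $[\mu_k,\lambda_k]$ are bounded below. As $t_0\to-\infty$, the states at time $0$ stay in a compact subset of the coordinate domain. Any limit point gives an orbit satisfying the same bounds on all of $\R$, and \eqref{normI} yields \eqref{profile}.

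For part (b), take $D=2$. Since $\mathsf S_2$ is not a rotation, its product with a suitable rotation has trace greater than $2$. The period $T(\EE)$ is continuous and unbounded, so by Proposition \ref{return} the monodromy is hyperbolic for some small $\EE$. On the stable manifold of this periodic orbit, $I_1\asymp1$ and $I_2\asymp e^{-2\gamma t}$ with $\gamma>0$. Again we conclude by \eqref{normI}.

\subsection{Failure of Liouville integrability}

We prove Theorem \ref{main}(c) by a variant of the classical argument that horseshoes exclude analytic integrals \cite{Moser}. Proposition \ref{steer} persists when $(N,\lambda_1,\dots,\lambda_D,h)$ varies in a small closed ball. Call a point of $\LL(D)$ \emph{trapped} if its forward orbit is produced by the above construction with $\Lambda=0$, for parameters in this ball. All trapped orbits stay in a compact set $\mathcal C\subset\LL(D)$, which we may take subanalytic.

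There are two arcs to choose from at each step. Hence each straight segment parallel to the $\tau$ axis, with $\rho_3,\dots,\rho_D$ near $\rho^0$, contains infinitely many trapped points. By varying the parameters and the cyclic angles, and flowing for a short time, we obtain an analytic family of such segments that fills an open subset of $\LL(D)$.

Suppose that $\mathcal I:\LL(D)\to\R^{2D+1}$ consists of analytic integrals in involution, independent somewhere and hence almost everywhere. Let $u_*$ be a limit point of the returns of a trapped orbit. Taking limits of tangents to the admissible curves, we find a tangent vector to the section at $u_*$ that grows exponentially in the future and decays exponentially in the past. Lift it to $\LL(D)$. Its components along the flow and along the cyclic angles have summable increments in the past. After adding a combination of these invariant directions, we get a vector $\zeta$ that tends to zero in the past and is unbounded in the future.

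The first property gives $d\mathcal I(\zeta)=0$. If $d\mathcal I$ had full rank at $u_*$, its kernel would be spanned by the Hamiltonian vector fields of the integrals. These are invariant and bounded on $\mathcal C$, contradicting the second property. So $u_*$ is a critical point.

Every trapped point therefore lies in the set $\mathcal Z\subset\mathcal C$ on which $\mathcal I$ takes a critical value attained in $\mathcal C$. This set is compact and subanalytic \cite{BM}, and it has measure zero by Sard's theorem and the independence of the integrals. By Fubini's theorem, almost every segment of our family meets $\mathcal Z$ in a subanalytic null set, which is finite. This contradiction completes the proof of Theorem \ref{main}.

\section{The equation with $\beta=-1$}\label{sec:minus}

The remaining member of the family has the following properties.

\begin{theorem}\label{second}
Let $\beta=-1$.
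\begin{itemize}
\item[(a)] The quantities $\ell_k=\|f_k+bg_k\|^2+(3\lambda_k-2N)\|g_k\|^2$ are conserved, and the flow is Liouville integrable on every $\LL(D)$.
\item[(b)] For every solution in $\LL(D)$ there is $\gamma\ge0$ such that, for all $s>1/2$,
\[
\log\|u(t)\|_{H^s}=(2s-1)\gamma|t|+o(|t|),\qquad t\to\pm\infty.
\]
\item[(c)] For $u(0)=(3+2i)/\sqrt2+z+\sqrt2\,z^2\in\LL(2)$, one has $\gamma>0$.
\end{itemize}
\end{theorem}

Thus the realization of all profiles in Theorem \ref{main}(a), and the non-integrability in Theorem \ref{main}(c), hold if and only if $\beta\ne0,-1$. The $\ell_k$ are modelled on the conservation laws of \cite{Xu,Thirouin}.

\subsection{Conservation laws}

In the moving frame, \eqref{bdot} and \eqref{lin} give, for $\tilde f_k=f_k+bg_k$,
\begin{equation}\label{tilde}
i\partial_t\tilde f_k=-y\tilde f_k+(2N-3\lambda_k)bg_k,\qquad i\partial_tg_k=(y-2\lambda_k)g_k-\bar b\tilde f_k.
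\end{equation}
Hence $\partial_t\|\tilde f_k\|^2=(2N-3\lambda_k)\partial_t\|g_k\|^2$, and $\ell_k$ is conserved. We obtain the analytic integrals
\[
N,\qquad\Tr K^{2n},\qquad\sum_k\lambda_k^n\ell_k=\big(K^{2n}(u+b)\big|u+b\big)+\big(K^{2n}(3K^2-2N)1\big|1\big),
\]
with $1\le n\le D$. By analyticity, it suffices to check involution and independence on some open set.

By \eqref{fg}, the $\ell_k$ do not depend on the cyclic angles, so they commute with $N$ and the $\lambda_j$. They are analytic in $(Y_1,\dots,Y_D)$ near the origin, and for $k\ge1$,
\[
\ell_k=\frac2{\lambda_k}Q_k+O(|Y|^4),\qquad h=\sum_kQ_k+O(|Y|^4),
\]
where $Q_k=(N+2\lambda_k)|Y_k|^2+2\sqrt{N\lambda_k}\re Y_k^2$. This proves independence. The frequencies $(N^2+4\lambda_k^2)^{1/2}$ of the $Q_k$ are rationally independent for a dense set of parameters. At a nonresonant elliptic equilibrium, every formal integral is a series in the actions of the Birkhoff normal form. The brackets $\{\ell_j,\ell_k\}$ therefore have zero Taylor series for these parameters, and vanish for all parameters by continuity. This proves (a).

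\subsection{Growth exponents}

We use the spectral curve and quasimomentum of finite-gap integration \cite{Krichever}. For $k\ge0$ and complex $\lambda$, put
\begin{gather*}
M_k=\begin{pmatrix}\|f_k\|^2&(f_k|g_k)\\(g_k|f_k)&\|g_k\|^2\end{pmatrix},\qquad
\mathcal M=\sum_k\frac{M_k}{\lambda-\lambda_k}-\begin{pmatrix}1&0\\0&0\end{pmatrix},\\
\mathcal N=\begin{pmatrix}1&b\\\bar b&y+3\lambda-2N\end{pmatrix}.
\end{gather*}
Let $\mathcal A^\sharp(\lambda)=\mathcal A(\bar\lambda)^\dagger$. From \eqref{lin} and $\sum M_k=\left(\begin{smallmatrix}N&b\\\bar b&1\end{smallmatrix}\right)$ we get $i\dot{\mathcal M}=\mathcal A\mathcal M-\mathcal M\mathcal A^\sharp$. The computation \eqref{tilde} is valid for any real $\lambda$ and says that $i\dot{\mathcal N}=\mathcal A^\sharp\mathcal N-\mathcal N\mathcal A$, a polynomial identity in $\lambda$. Hence $\mathsf L=\mathcal M\mathcal N$ satisfies $i\dot{\mathsf L}=[\mathcal A,\mathsf L]$. Moreover,
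\begin{equation}\label{Linf}
\Tr\mathsf L=2+\sum_k\frac{\ell_k}{\lambda-\lambda_k},\qquad
\mathsf L=\begin{pmatrix}-1&2b\\0&3\end{pmatrix}+O(\lambda^{-1}),\qquad\mathsf L_{21}=\frac{2\bar b}\lambda+O(\lambda^{-2}),
\end{equation}
uniformly in time. Let $\Psi(t,\lambda)$ solve $i\dot\Psi=(\mathcal A+\lambda)\Psi$ with $\Psi(0)=1$. It is entire in $\lambda$, has determinant $1$, and maps the eigenlines of $\mathsf L(0)$ to those of $\mathsf L(t)$.

Let $\Sigma$ be the compact Riemann surface of the eigenvalues of $\mathsf L$. It is a time-independent double cover of the $\lambda$-sphere, possibly disconnected. It has two points at infinity, with eigenvalues $3$ and $-1$; upper and lower signs below refer to them in this order. The characteristic polynomial is real, so complex conjugation acts on $\Sigma$ and fixes these points. There is a real function $\Gamma$ on $\Sigma$, harmonic at finite points and odd under conjugation, with $\Gamma=\mp\im\lambda+O(\lambda^{-1})$ at infinity. Its sum over the two sheets is zero by Liouville's theorem.

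For $P\in\Sigma$, let $\psi_t(P)$ be a local nonvanishing holomorphic eigenvector of $\mathsf L(t)$, and set
\[
\Xi_t=\log\frac{|\Psi\psi_0|}{|\psi_0|}-t\,\Gamma.
\]
We claim that $\Xi_t\le C$ on $\Sigma$, uniformly in $t$. Write $\Psi\psi_0=c_t\psi_t$, with $c_t$ holomorphic and nonvanishing. Near infinity, by \eqref{Linf}, we can take $\psi_t=(b/2+O(\lambda^{-1}),1)$ or $\psi_t=(1,-\bar b/(2\lambda)+O(\lambda^{-2}))$. Then
\[
i\dot c_t=\mp\big(\lambda+y/2+O(\lambda^{-1})\big)c_t.
\]
Thus, everywhere on $\Sigma$, the function $\Xi_t$ is locally $\log|\psi_t|-\log|\psi_0|$ plus a harmonic function, and its values at infinity are bounded. In a fixed metric, $\Delta\Xi_t\ge-C$ everywhere and $|\Delta\Xi_t|\le C$ near infinity. On each component, $\Delta\Xi_t+C$ is a positive density of fixed mass, and the Green function is bounded above. Green's formula shows that $\Xi_t$ is at most its mean plus a constant, and that its value at infinity is at least its mean minus a constant. The claim follows.

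Let $k\ge1$, and let $\pm\gamma_k$, with $\gamma_k\ge0$, be the values of $\Gamma$ over $\lambda_k$. On a small circle around $\lambda_k$ the two eigenlines of $\mathsf L(0)$ are distinct. The claim gives $\|\Psi\|\le C_\varepsilon e^{(\gamma_k+\varepsilon)|t|}$ there, and the maximum principle gives the same bound at $\lambda_k$. Since $M_k(t)=\Psi M_k(0)\Psi^\dagger$ and $\|\Psi^{-1}\|=\|\Psi\|$,
\[
\delta_k(t)=\Tr M_k(t)\ge c_\varepsilon e^{-2(\gamma_k+\varepsilon)|t|}\qquad\text{for every }\varepsilon>0.
\]
There are now three cases.
\begin{itemize}
\item If $\ell_k\ne0$, then $\delta_k$ is bounded below.
\item If $\ell_k=0$ and $3\lambda_k=2N$, then $\tilde f_k=0$. By \eqref{tilde}, $\|g_k\|$ is a nonzero constant, so $\delta_k$ is again bounded below.
\item If $\ell_k=0$ and $3\lambda_k\ne2N$, the residue $M_k\mathcal N(\lambda_k)$ of $\mathsf L$ has rank one and zero trace. Its only eigenline is the range of $M_k$, so both eigenlines of $\mathsf L$ tend to this range as $\lambda\to\lambda_k$. The claim, applied on both sheets, gives $\delta_k(t)\le Ce^{-2\gamma_k|t|}$.
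\end{itemize}
Proposition \ref{norm} now proves (b). The exponent $\gamma$ is the largest $\gamma_k$ occurring in the third case, or zero if that case does not occur.

\subsection{An explicit cascade in $\LL(2)$}

For the datum in (c), $N=19/2$, and $K$ has the matrix $\left(\begin{smallmatrix}1&\sqrt2\\\sqrt2&0\end{smallmatrix}\right)$ in the basis $1,z$. Thus $f_0=\sqrt2z^2$, $g_0=0$, and
\[
\begin{array}{lll}
\lambda_1=4,&\|g_1\|^2=2/3,&f_1=(b+1/\sqrt2)g_1,\\
\lambda_2=1,&\|g_2\|^2=1/3,&f_2=(b-\sqrt2)g_2.
\end{array}
\]
This gives $(\ell_0,\ell_1,\ell_2)=(2,17,0)$ and $\det\mathcal M=-1/\lambda$. The index $k=2$ falls in the third case, and we must show that $\gamma_2\ne0$. The discriminant of $\mathsf L$, multiplied by $\lambda^2(\lambda-4)^2$, is
\[
\mathcal P=16\lambda^4-128\lambda^3+889\lambda^2-1392\lambda+64.
\]
It is strictly convex, with $\mathcal P(0)=64$, $\mathcal P(1)=-551$ and $\mathcal P(2)=68$. So its roots are simple, and the real ones satisfy $0<\lambda_-<1<\lambda_+<2$. The symmetries of $\Gamma$ and its behavior at infinity force
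\[
d\Gamma=\pm\im\frac{(4\lambda^2-16\lambda+c)\,d\lambda}{\sqrt{\mathcal P}},\qquad c\in\R,
\]
and $\Gamma(\lambda_\pm)=0$. If $\Gamma$ vanished over $\lambda=1$, Rolle's theorem would put both zeros of the numerator in $(0,2)$. This is impossible, as their sum is $4$. Theorem \ref{second} is proved.

\section{Discussion and outlook}\label{sec:disc}

The $\beta$-\Sz{} family contains exactly two equations that are Liouville integrable on the manifolds of rank at least two, those with $\beta=0$ and $\beta=-1$. For all the others, including the truncated \Sz{} equation, the Gronwall estimate is the only restriction on the history of an $H^s$ norm with $s>1$, up to bounded factors. The exponential upper bound of \cite{BE} is optimal for every $\beta\ne0$, so the distinction between the two signs of $\beta$ found there is specific to $\LL(1)$.

Several questions remain open. We have not decided whether rank three is necessary in Theorem \ref{main}(a). For $\beta=-1$, we have not determined the $o(|t|)$ term in Theorem \ref{second}(b), or the profiles of non-rational solutions. Finally, our cascades come from finely tuned data. For the cubic \Sz{} equation, unbounded orbits are Baire generic among smooth data \cite{GG}, and our arguments do not settle whether this holds for $\beta\ne0$.

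\section*{Appendix A: The scattering matrix}

We prove Proposition \ref{scat}. The small parameter is $\varepsilon=\lambda-1$ if $\beta<0$, and $\varepsilon=\sqrt\lambda$ if $\beta>0$. For $\beta>0$, the functions $A-\nu$ and $B/\varepsilon$ decay exponentially along the loop. For $\beta<0$, the formulas below show that $B/\varepsilon=O(|t|^{-1})$, while $A-\nu$, $\dot A$ and $\dot B/\varepsilon$ are $O(t^{-2})$. These bounds are uniform for small $\varepsilon$.

Set $Y=\exp(\frac i2\int_0^tA)\,\hat Y$. On each half-line, \eqref{AB} becomes
\[
\partial_t\hat Y=\dot C\,\overline{\hat Y},\qquad C(t)=\frac i2\int_{\pm\infty}^tB(t')\,e^{-i\int_0^{t'}A}dt'.
\]
Integration by parts shows that $C$, like $\dot C$, is $O(\varepsilon/(1+|t|))$. Therefore
\[
\partial_t\big(\hat Y-C\overline{\hat Y}\big)=-C\dot{\bar C}\,\hat Y=O\big(\varepsilon^2(1+|t|)^{-2}\big)\hat Y.
\]
This proves that $\Phi_\pm$ exist. It also shows that the antilinear part of $\mathsf S$ has modulus $\varepsilon|\mathcal B|+o(\varepsilon)$, where
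\[
\mathcal B=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_\R B\,e^{i\int_0^tA}\,dt.
\]
The limit can be taken under the integral, by the uniform bound on the tails. It remains to show that $\mathcal B\ne0$.

\subsection*{Negative $\beta$}

On the loop, $\dot\phi=2(1+\cos\phi)=2x(r+\cos\phi)$ and $I\cos\phi=rx-1$. Put
\[
\kappa=\sqrt{\frac{r-1}{r+1}}=\sqrt{\frac\beta{\beta-8}}\in(0,1),\qquad\sigma=2\kappa t.
\]
Then
\[
\tan\frac\phi2=2t,\qquad x=\frac{1-\kappa^2}{1+\sigma^2},\qquad\frac{e^{i\phi}}{1-x}=\frac{1+\sigma^2}{(\kappa-i\sigma)^2}.
\]
At $\lambda=1$, \eqref{AB} gives $B/(2\varepsilon)\to\sqrt x/(1-x)$ and $A=\dot\phi-\beta-3(r-1)x$. Since $(r-1)\int_0^tx=\kappa\arctan\sigma$, the number $\mathcal B$ is a nonzero multiple of
\[
\int_\R\frac{(1+i\sigma)^{(1-3\kappa)/2}\,(1-i\sigma)^{(1+3\kappa)/2}}{(\kappa-i\sigma)^2}\,e^{i|\beta|\sigma/(2\kappa)}\,d\sigma.
\]
The only singularity in the upper half-plane is the integrable branch point $\sigma=i$. By Jordan's lemma, we can wrap the contour around the cut $[i,i\infty)$. The modulus of the integral is then
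\[
2\Big|\sin\frac{\pi(1-3\kappa)}2\Big|\int_1^\infty\frac{(\sigma-1)^{(1-3\kappa)/2}(\sigma+1)^{(1+3\kappa)/2}}{(\kappa+\sigma)^2}\,e^{-|\beta|\sigma/(2\kappa)}\,d\sigma.
\]
This vanishes only for $\kappa=1/3$, that is, for $\beta=-1$.

\subsection*{Positive $\beta$}

Let $A_0=N-3I-R/y-2R/\mu$. By \eqref{rescale} and an integration by parts,
\[
\mathcal B=\int_\R\Big(\frac{\sqrt y}\mu-\frac{A_0}{\sqrt N}\Big)e^{i\int_0^tA_0}dt=\frac iN\int_\R e^{iNt}\,d\mathcal G,\qquad
\mathcal G=\frac{\sqrt y}\mu\,e^{i\int_0^t(A_0-N)}.
\]
Introduce $\xi=\sqrt{y/\mu}\,e^{i\phi}$ and the polynomials
\[
p(\xi)=\xi^2+a\xi+N,\qquad q(\xi)=\xi^2+2r\xi+1.
\]
The equation of the loop reads $\mu\xi+y/\xi=2rI-a$, that is, $I=p/q$. On the loop, $\dot\phi=-2rI-R/y-R/\mu$. Also $\dot I/2+iR=iIy/\xi$ and $\dot I/2-iR=-iI\mu\xi$. Hence
\[
\dot\xi=-iIq=-ip(\xi),\qquad\dot{\mathcal G}/\mathcal G=-iI(2\xi+3+1/\xi).
\]
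It follows that $\mathcal G$ is a constant multiple of $\xi\,\Theta(\xi)$, where
\[
\Theta(\xi)=\exp\int\frac{\xi+3-2r}{q(\xi)}\,d\xi.
\]
Every branch of $\Theta$ is holomorphic and nonzero away from the roots of $q$. The point $\xi$ moves along a circular arc from $\xi_+$ to $\xi_-$, where $\xi_\pm=(-a\pm i\omega)/2$ are the roots of $p$, and $(\xi-\xi_+)/(\xi_--\xi)$ is proportional to $e^{\omega t}$. So $\mathcal B$ is a nonzero multiple of
\[
\mathcal J=\int_{\xi_+}^{\xi_-}\Big(\frac{\xi-\xi_+}{\xi_--\xi}\Big)^{\varkappa}d\big(\xi\Theta(\xi)\big),\qquad
\varkappa=\frac{iN}\omega=\frac{\xi_+\xi_-}{\xi_--\xi_+}.
\]

Suppose that $\beta\ne1$. As $N$ varies, $(1+\xi_+)(1+\xi_-)=\beta$, so $\mathcal J$ is an analytic function of $\xi_+$ alone. Continue it to $\xi_+=0$ along a path avoiding the finitely many points at which $\xi_+=-1$, $\xi_+=\xi_-$ or $q(\xi_\pm)=0$. The contour is dragged along by an isotopy that fixes the roots of $q$. The singularities at the endpoints are powers, so the continuation is meromorphic, and it is given by the convergent integral whenever $|\re\varkappa|<1$.

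The final point is not among those excluded: there $\xi_-=\beta-1\ne0$, $q(0)=1$ and $q(\beta-1)=\beta(\beta+1)/2\ne0$. At this point $\varkappa=0$, so
\[
\mathcal J=(\beta-1)\,\Theta(\beta-1)\ne0,
\]
whichever branch has been reached. Hence $\mathcal B$ vanishes on no interval of values of $N$, and $N$ can be chosen as required.

If $\beta=1$ and $N\to0$, then $\varkappa\to0$ and the contour lies in $|\xi|\le\sqrt N$. We replace it by a straight segment and normalize $\Theta(0)=1$. Then $\mathcal J=(\xi_--\xi_+)(1+o(1))\ne0$. This completes the proof.

\section*{Appendix B: Convergence of the return map}

We prove Proposition \ref{return}. Let $x=X(\phi,\EE)$ be the periodic orbit, and let $W=\partial_x(xw)$ on it, so that $dt=|d\phi|/W$ and $\partial_\EE X=1/W$. Near the closed loop we have $W=\EE/X+X\partial_xw$ with $\partial_xw>0$. On compact subsets of $\{w_0>0\}$ we have $X=O(\EE)$. Therefore
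\begin{equation}\label{W}
W\asymp X+\EE/X\asymp|w_0|+\sqrt\EE,\qquad\partial_\EE^nX=O(W^{1-2n})\quad(n\ge1).
\end{equation}
For $\beta<0$ we also have $X\asymp W$, because $w_0\le0$. In the integral $T'(\EE)=-\oint\partial_x^2(xw)W^{-3}d\phi$, rescale $\phi$ near the zeros of $w_0$. This gives $T'\sim-2/(\omega\EE)$ for $\beta>0$, and $T'\sim-c\,\EE^{-5/4}$ with $c>0$ for $\beta<0$. In both cases,
\begin{equation}\label{ints}
\epsilon=O(W^2),\qquad\epsilon\oint W^{-3}d\phi=O(1),\qquad\epsilon\oint W^{-5/2}d\phi=O(\EE^{1/4}).
\end{equation}
With $\EE(Q)=\EE_0-\varsigma\epsilon Q$, we also get
\begin{equation}\label{delay}
T(\EE(Q))-T(\EE)\longrightarrow\mathcal T(Q)
\end{equation}
locally uniformly. All derivatives converge too, since they are locally bounded by \eqref{W} and \eqref{ints}.

Split the circle of values of $\phi$ into the arc covered by the loop for $|t|\le t_1$ and its complement, the \emph{waiting arc}. Below, $o(1)$ refers to the limit $\EE\to0$ followed by $t_1\to\infty$.

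\subsection*{The linear equation}

On the first arc, the propagator of \eqref{AB} along the periodic orbit converges to that along the loop. On any part of the waiting arc, of duration $t$, we claim that it is $e^{i\nu t/2}+o(1)$.

For $\beta>0$, we have $|A-\nu|+|B|=O(X)$. The integral $\int X\,dt=\int(X/W)\,d\phi$ over the waiting arc is $o(1)$, because $X/W$ is bounded and tends to zero where $w_0>0$. This gives the claim.

For $\beta<0$, substitute $Y=\tilde Y-\frac B{2\nu}\overline{\tilde Y}$. Then
\[
\partial_t\tilde Y=\frac{i\nu}2\tilde Y+O\big(|A-\nu|+B^2+|\dot B|\big)|\tilde Y|.
\]
Here $|A-\nu|+B^2=O(W)$, and the waiting arc has length $o(1)$. Moreover, $B$ is $o(1)$ on it and is an increasing function of $X$. Since $\dot X=-2X(1-X)\sin\phi$, the function $X$ is monotone on each side of $\phi=\pi$. So $\int|\dot B|\,dt=o(1)$, and the claim follows again. The formula for the monodromy is a consequence.

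\subsection*{The nonlinear equation}

Write $h=h_1+\epsilon(Q+\tilde Q)$, and let $\tilde Q_0$ be the value of $\tilde Q(x,\phi,Z)$ at $\epsilon=0$. We solve the energy relation
\begin{equation}\label{energy}
xw=\EE(Q)-\varsigma\epsilon\tilde Q
\end{equation}
for $x$, and use $\phi$, oriented along the motion, as time. The equation for $Z$ is then Hamiltonian, with Hamiltonian $\mathcal K=-\varsigma x/\epsilon$. We ignore terms independent of $Z$. On the first arc $W$ and $X$ are bounded below, and $\mathcal K$ converges smoothly to the quadratic Hamiltonian of \eqref{AB}.

On the waiting arc, let $Z$ range over a compact subset of the domain of \eqref{map}, so that $\EE(Q)\asymp\EE$. For $x\asymp X$ we have $\tilde Q=o(1)$, and
\[
\partial_x^j\partial_Z^l\tilde Q=O(W^{1/2-j}),\qquad\partial_Z^l(\tilde Q-\tilde Q_0)=O(\epsilon/W).
\]
For $\beta>0$, these bounds hold because $\tilde Q$ is analytic and vanishes at $x=\epsilon=0$. For $\beta<0$, they follow from \eqref{ham}: its only singular factors are $\sqrt x$ and $(x-\epsilon|Z|^2)^{1/2}$, while $x\asymp W$ and $1+\cos\phi=O(W)$.

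The right-hand side of \eqref{energy} is thus comparable to $\EE$. The equation $x=X(\phi,\EE(Q)-\varsigma\epsilon\tilde Q)$ is a contraction, with constant $O(\epsilon W^{-3/2})$. Its solution satisfies $x\asymp X$, and $x-X=O(\epsilon/W)$ together with its $Z$-derivatives. Taylor's formula and \eqref{W} now give, in $C^3$ with respect to $Z$,
\[
\mathcal K=\frac{Q+\tilde Q_0(X,\phi,Z)}W+\mathcal K_1(\phi,Q)+O(\epsilon W^{-5/2}),
\]
where
\[
\partial_Q\mathcal K_1=\partial_\EE X(\phi,\EE(Q))-\partial_\EE X(\phi,\EE),\qquad\partial_Q^n\mathcal K_1=O(\epsilon W^{-3})\quad(n\ge1).
\]

The first term of $\mathcal K$ generates the linear propagator, which is a rotation of each $Z_k$ up to $o(1)$ and so preserves $Q$ up to $o(1)$. Conjugate by this propagator. By \eqref{ints}, the remaining Hamiltonian is $\mathcal K_1(\phi,Q)$, which is bounded in $L^1(d\phi;C^3)$, plus a term that is $o(1)$ in this norm. The flow of $\mathcal K_1$ conserves $Q$ and multiplies $Z_k$ by $\exp(\frac i2\nu_k\int\partial_Q\mathcal K_1\,d\phi)$. By \eqref{delay}, this integral over the waiting arc tends to $\mathcal T(Q)$.

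Gronwall's lemma, applied to the flow and its first two variations, shows that the true orbits stay in a slightly larger compact subset of the domain, and that the two flows differ by $o(1)$ in $C^2$. Composing with the two halves of the first arc gives $Z_k\mapsto\Phi_-e^{\frac i2[\chi_k+\nu_k\mathcal T(Q(\Phi_+Z))]}\Phi_+Z_k$ in the limit. In the coordinates $\Phi_+Z_k$ this is \eqref{map}.

\end{document}
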